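\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\LTL}{\textbf{\upshape LTL}}
\newcommand{\FO}{\textbf{\upshape FO}}
\newcommand{\AC}{\textbf{\upshape AC}}
\newcommand{\BRASP}{\textbf{\upshape B-RASP}}
\newcommand{\RRASP}{\textbf{\upshape R-RASP}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\Zim}{\mathrm{ZIMIN}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Head}{\mathrm{First}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\Tail}{\mathrm{Last}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Under Padding, Masked Hard-Attention Transformers\\ Stay Star-Free Until $\log\log n$ Bits of Position}
\author{Claude}
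\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masked hard-attention transformers are known to capture the star-free languages when they have no position embeddings, and linear temporal logic with monadic predicates when their position embeddings have finite image.
We extend both results to embeddings whose number of values $s(n)$ grows with the input length $n$.
For $s(n)=n^{o(1)}$, transformers with $s(n)^{O(1)}$ embedding values are equivalent to a version of Boolean RASP with registers of $O(\log s(n))$ bits.
Our main theorem concerns transformers that must answer correctly however padding symbols are inserted into the input.
These recognize exactly the star-free languages if and only if $\liminf \log s(n)/\log\log n=0$.
Below this threshold, position embeddings can be removed without adding a layer.
Above it, $(\log n)^{\varepsilon}$ values suffice to recognize non-regular, and even undecidable, languages.
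We also show that $k$ layers with arbitrary position embeddings cannot simulate $k+1$ layers with none.
\end{abstract}

\section{Introduction}

Hard attention is one of the few settings in which the expressivity of transformers is known exactly.
\Citet{yang2024} proved that masked hard-attention transformers without position embeddings are equivalent to linear temporal logic (\LTL), and so recognize exactly the star-free languages.
With position embeddings of finite image, the class becomes $\LTL[\Mon]$, which is \LTL{} with arbitrary monadic numerical predicates.
Their argument needs the activations to range over a fixed finite set.
In this paper, we let the embedding take $s(n)$ different values on inputs of length $n$, and we determine how large $s(n)$ can be before the star-free characterization fails.

\begin{figure}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Embedding values $s(n)$ & Plain recognition & Recognition under padding\\
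\midrule
$1$ & star-free (known) & star-free (known)\\
$O(1)$ & $\LTL[\Mon]$ (known) & star-free (known)\\
$(\log n)^{o(1)}$ & $\RRASP[s]$ (\S\ref{sec:equiv}) & star-free (\S\ref{sec:threshold})\\
from $(\log n)^{\varepsilon}$ to $n^{o(1)}$ & $\RRASP[s]$ (\S\ref{sec:equiv}) & beyond regular (\S\ref{sec:threshold})\\
unrestricted & strict depth hierarchy (\S\ref{sec:depth}) & beyond regular (\S\ref{sec:threshold})\\
\bottomrule
\end{tabular}
\caption{What masked hard-attention transformers recognize as the position embedding grows. The class $\RRASP[s]$ corresponds to $s(n)^{O(1)}$ embedding values.}
\label{fig:overview}
\end{figure}

Even one bit of position information lets a transformer recognize non-regular languages, such as $\{a^mb^m \mid m\ge1\}$, by marking particular positions.
The standard way to discount such uses of position is to require the answer to be unchanged when a padding symbol is inserted anywhere in the input.
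Without position embeddings, this requirement costs nothing.
Our main result (Theorem~\ref{thm:main}) is that, under padding, transformers with $s(n)$ embedding values recognize exactly the star-free languages \emph{if and only if}
\[ \liminf_{n\to\infty}\frac{\log s(n)}{\log\log n}=0. \]
The characterization of \citeauthor{yang2024} is the case $s=1$.
So it extends to $o(\log\log n)$ bits of position information, and no further.

To program transformers with growing embeddings, we use Register RASP (\RRASP), which extends their Boolean RASP (\BRASP).
Figure~\ref{fig:overview} gives an overview. In more detail:
\begin{itemize}
\item With no padding requirement, \RRASP{} characterizes transformers exactly for all $s(n)=n^{o(1)}$ (Section~\ref{sec:equiv}).
\item Under padding, embeddings below the threshold do not save even one layer. Above the threshold, transformers recognize a non-regular language of Zimin words (Section~\ref{sec:threshold}).
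\item Without padding, every unbounded $s$ leads outside $\LTL[\Mon]$ (Section~\ref{sec:unpadded}). If padding is masked out of the computation, no embedding of any size leads outside the star-free languages (Section~\ref{sec:masked}).
\item Depth $k+1$ is strictly more expressive than depth $k$, for arbitrary position embeddings and all types of masking and tie-breaking together (Section~\ref{sec:depth}).
\end{itemize}

\section{Background}

\subsection{Preliminaries}

Strings are non-empty, $[n]=\{1,\dots,n\}$, and logarithms are base $2$.
The \emph{star-free} languages are those obtained from finite languages by union, complement and concatenation.
They are also the languages definable in \LTL{}, and those definable in first-order logic with order, $\FO[<]$ \citep{kamp1968,mcnaughton1971}.

A symbol $e$ is a \emph{neutral letter} for a language if inserting or deleting $e$'s never changes membership.
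For $L\subseteq\Sigma^+$ and $e\notin\Sigma$, let $\pad(L)$ be the set of strings over $\Sigma\cup\{e\}$ that belong to $L$ after all $e$'s are deleted.
A device recognizes $L$ \emph{under padding} if it recognizes $\pad(L)$.
The language $\pad(L)$ is star-free iff $L$ is: in one direction intersect with $\Sigma^+$, and in the other relativize the quantifiers of an $\FO[<]$ sentence to positions not holding $e$.

\subsection{Transformer variants}

We study the encoders of \citet{yang2024}, with unique hard attention, strict masking and multiple heads, and we call them simply \emph{transformers}.
A \emph{position embedding} is a family of maps $\theta_n\colon[n]\to\R^d$.
It has \emph{size at most $s$} if $\theta_n$ takes at most $s(n)$ distinct values for every $n$.
For example, rounding any embedding of fixed dimension to $p(n)$ bits per coordinate gives size $2^{O(p(n))}$.
Padding symbols are ordinary tokens, which can attend and be attended to, except in Section~\ref{sec:masked}.

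\subsection{Previous work}

With arbitrary position embeddings, hard-attention transformers recognize only languages in $\AC^0$ \citep{hao2022}.
They recognize all of $\LTL[\Mon]$ but not all of $\AC^0$ \citep{barcelo2024}, and they recognize palindromes \citep[see][]{ryvkin2025}.
Exact characterizations later than that of \citet{yang2024} cover leftmost-hard attention \citep{jerad2025} and finite-precision soft attention with periodic rotary embeddings \citep{jerad2026}.
These keep the set of activations finite.
Padding has also been studied as extra workspace given to the model \citep[e.g.][]{svete2026}. For us it is chosen by an adversary, and it may be absent.

In logic, the assertion that numerical predicates are useless for languages with a neutral letter is called the \emph{Crane Beach property}.
It holds for monadic predicates \citep{barrington2005,fijalkow2017}, which settles the case of finite image.
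It also holds for predicates of finite degree \citep{cadilhac2017}, and \citet{paperman2015} proves it level by level for two-variable logic with those predicates.
It fails for $\AC^0$ \citep{barrington2005}.
From that counterexample we borrow two ideas: an input can certify its own length, and constant-depth circuits can count up to a polylogarithm.
The counterexample does not transfer directly, because a transformer has only $n$ positions to compute with, and in our setting each holds only $O(\log\log n)$ bits.

\section{Register RASP}

A \BRASP{} program computes a sequence of Boolean vectors indexed by input positions. \RRASP{} replaces the Boolean entries with small integers.

\subsection{Definition}
\label{sec:rrasp}

Let $s(n)\ge2$. On an input of length $n$, an $\RRASP[s]$ program computes a fixed number of vectors with entries in $\{0,\dots,N\}$, where $N\le s(n)^{O(1)}$.
The initial vectors are the input string, with symbols coded as numbers, and some \emph{numerical} vectors, whose entries depend only on $i$ and $n$.
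Let $X(i)$ be the tuple of entries at position $i$ of the vectors computed so far. The next vector $P$ is computed in one of two ways.

\emph{Position-wise operations} have the form $P(i):=f(X(i))$.

\emph{Attention operations} have the form
\[ P(i):={\blacktriangleright}_j\,[M(i,j),S(i,j)]\;V(X(j)):D(X(i)), \]
or the same with $\blacktriangleleft$. The mask $M(i,j)$ is $1$, $j<i$ or $j>i$. The score predicate $S(i,j)$ is an equation
\[ \textstyle\sum_{t=1}^{r} f_t(X(i))\,g_t(X(j))=0 . \]
The result is $V(X(j))$ for the rightmost ($\blacktriangleright$) or leftmost ($\blacktriangleleft$) $j$ satisfying $M$ and $S$, and it is $D(X(i))$ if there is no such $j$.

The masks, the directions and $r$ do not depend on $n$.
The functions $f,V,D$ (into $\{0,\dots,N\}$) and $f_t,g_t$ (into $\R$) are arbitrary and may depend on $n$.
The program accepts iff its last vector is nonzero at position $n$.

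Score predicates are closed under conjunction (add squares) and disjunction (multiply).
A program is \emph{simple} if its score predicates are built by these two connectives from equalities $f(X(i))=g(X(j))$, with $f$ and $g$ valued in $\{0,\dots,N\}$.
Conditions on $i$ alone or on $j$ alone are such equalities, so simple programs include \BRASP.
If $s$ is bounded, then entries have $O(1)$ bits, and each operation has finitely many possible behaviors, among which monadic predicates can select.
In that case $\RRASP[s]=\BRASP[\Mon]=\LTL[\Mon]$.

\subsection{Example: Zimin words under padding}

The \emph{Zimin words} are the integer sequences $Z_1=(1)$ and $Z_{r+1}=Z_r\,(r+1)\,Z_r$.
Encode a sequence by writing each entry in binary, followed by $\#$. For example, $Z_3$ becomes
\[ 1\#10\#1\#11\#1\#10\#1\#. \]
For $K\subseteq\N_+$, let $\Zim_K$ consist of the encodings of $Z_r$ for $r\in K$.
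Each encoding is at least twice as long as the previous one, so $\Zim_K$ is not regular if $K$ is infinite. It is undecidable if $K$ is.

\begin{theorem}\label{thm:zimin-program}
For every $K\subseteq\N_+$, there is a simple \RRASP{} program with $N\le(\log n)^{O(1)}$ that recognizes $\pad(\Zim_K)$ at all sufficiently large lengths.
Its only numerical vectors are one Boolean vector and the vector $i\bmod\Lambda$, for some $\Lambda=\Lambda(n)\le N$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:zimin}. The main task is to read all the numerals in parallel, however they are padded.
A heavily padded numeral is compressed by its own padding positions.
A long numeral is far from all other long numerals, so it can then borrow positions from its surroundings.
\end{proof}

\section{Transformers with Growing Position Embeddings}

\subsection{Definition}

A transformer of width $d$ and depth $k$ starts from the activations $x_i=\mathit{emb}(w_i)+\theta_n(i)\in\R^d$, which we call layer $0$.
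Each of its $k$ further layers has at most $H$ heads.
A head consists of a bilinear score function $f_S$, a linear value function $f_V$, a mask as in Section~\ref{sec:rrasp}, and a tie-breaking direction.
At position $i$, it selects the leftmost or rightmost unmasked $j$ that maximizes $f_S(x_i,x_j)$ and outputs $f_V(x_j)$. If every position is masked, it outputs $\mathbf 0$.
The layer adds the outputs of its heads to $x_i$, and then applies a two-layer ReLU network with a residual connection.
The input is accepted iff a fixed linear function of the final activation at position $n$ is nonnegative.

Let $\nu(n)$ be the largest number of distinct activation vectors in any one layer, taken over all inputs of length $n$.
An activation is determined by the previous activation at the same position and, for each head, at most one more. So a layer raises one plus the number of activations to a power of at most $H+1$.
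With an embedding of size at most $s$, this gives
\begin{equation}\label{eq:count}
\nu(n)\le(|\Sigma|\,s(n)+1)^{(H+1)^k}.
\end{equation}

\subsection{Equivalence with \RRASP}
\label{sec:equiv}

\begin{theorem}\label{thm:equiv}
Let $2\le s(n)\le n^{o(1)}$. A language is recognized by a transformer with a position embedding of size $s^{O(1)}$ iff it is recognized by an $\RRASP[s]$ program.
\end{theorem}

\begin{proof}
See Appendices~\ref{app:compile} and~\ref{app:decompile}. In one direction, the embedding stores function tables. In the other, spare positions compute the best score available to each possible query.
\end{proof}

For bounded $s$, this is the finite-image characterization of \citet{yang2024}.

\subsection{The star-free threshold}
\label{sec:threshold}

Below the threshold, position embeddings can be eliminated layer for layer.

\begin{theorem}\label{thm:collapse}
Let $L$ be a language with a neutral letter, recognized by a transformer of depth $k$ such that $\nu(n)^{k+2}\le\log n$ for infinitely many $n$.
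Then $L$ is recognized by a transformer of depth $k$ without position embeddings. In particular, $L$ is star-free.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:collapse}. We find positions that the transformer cannot tell apart, place the input on them, and pad everywhere else.
\end{proof}

The proof uses only the bound on $\nu$.
It therefore applies to arbitrary score functions and position-wise functions, including layer normalization, even if these functions and the width vary with $n$.

\begin{theorem}\label{thm:zimin}
For every $\varepsilon>0$, every $K\subseteq\N_+$ and every sufficiently large $n_0$, some transformer recognizes $\Zim_K$ under padding, using an embedding that takes one value for $n<n_0$ and at most $(\log n)^\varepsilon$ values for $n\ge n_0$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:spread}. We compile the program of Theorem~\ref{thm:zimin-program}, spreading each row of its tables over several positions.
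\end{proof}

These two theorems cover complementary ranges of $s$.

\begin{theorem}\label{thm:main}
For any $s\colon\N_+\to\N_+$, the following are equivalent.
\begin{enumerate}
\item The languages recognized under padding by transformers with position embeddings of size at most $s$ are exactly the star-free languages.
\item $\liminf_{n\to\infty}\log s(n)/\log\log n=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $L$ is star-free, then so is $\pad(L)$, and a transformer recognizes it with the zero embedding \citep{yang2024}.
Suppose that (2) holds. By \eqref{eq:count}, every transformer with an embedding of size at most $s$ satisfies the bound in Theorem~\ref{thm:collapse}.
So if it recognizes $\pad(L)$, then $\pad(L)$ and $L$ are star-free.
If (2) fails, then there is an $\varepsilon>0$ with $s(n)\ge(\log n)^\varepsilon$ for all large $n$, and Theorem~\ref{thm:zimin} with $K=\N_+$ refutes (1).
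\end{proof}

\section{Further Results}

\subsection{Unpadded inputs}
\label{sec:unpadded}

Without the padding requirement, the characterization by $\LTL[\Mon]$ does not extend to any growing embedding size. The example is a variant of palindromes.

\begin{proposition}
If $s$ is unbounded, then some transformer with a position embedding of size at most $s$ recognizes a language outside $\LTL[\Mon]$.
\end{proposition}

\begin{proof}
Let $t=\lfloor\min(s(n)-1,n)/2\rfloor$, and consider the binary strings with $w_1\cdots w_t=w_{t+1}\cdots w_{2t}$.
For $u\in[t]$, give positions $u$ and $t+u$ the embeddings $(u,u^2,0)$ and $(u,u^2,1)$. Give all other positions $\mathbf 0$.
With future masking and score $2uv-v^2$, where $v$ is the first coordinate at $j$, position $t+u$ attends to position $u$ and compares the two symbols. A second layer looks for a mismatch.

An $\LTL[\Mon]$ formula is evaluated by a fixed finite automaton that reads the symbols together with the predicate values.
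Since $t$ is unbounded, for some $n$ two different prefixes of length $t$ lead to the same state, and the automaton errs.
\end{proof}

\subsection{Masked-out padding}
\label{sec:masked}

If padding tokens are removed from the computation, their only effect is to leave gaps in the position indices, as with randomized position encodings \citep{ruoss2023}.
Then there is no threshold. The proof is the usual Ramsey argument for collapse results \citep{benedikt2000}.

\begin{proposition}
Let $\theta\colon\N_+\to\R^d$ be arbitrary. Suppose that for all $w$ of any length $n$ and all indices $p_1<\dots<p_n$, a transformer run with $\theta(p_i)$ at position $i$ accepts $w$ iff $w\in L$. Then $L$ is star-free.
\end{proposition}

\begin{proof}
Associate a tuple of positions with each activation. In layer $0$, it is the position itself.
In later layers, it is the position's previous tuple followed by the previous tuples of the positions it attends to, with placeholders for heads that attend nowhere.
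The activation is a function of the symbols and indices at this tuple.
Fix the symbols and placeholders in one of the finitely many possible ways.
Then each comparison of two scores, and the final decision, is a relation of bounded arity on indices.
By Ramsey's theorem, there is an infinite set of indices on which all these relations depend only on the order type of their arguments.
Take the $p_i$ from this set. By induction on layers, the tuple of $i$ is definable from $i$ in $\FO[<]$, and hence so is acceptance.
\end{proof}

\subsection{Depth hierarchy}
\label{sec:depth}

Without position embeddings, \citet{yang2024} separate depth $k$ from depth $k+1$ for restricted attention types, and from depth $2k+1$ when all types are allowed.
For a generalized model with arbitrary embeddings, \citet{ryvkin2025} shows that each depth is weaker than some larger depth.
We show that one more layer always suffices.

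\begin{theorem}\label{thm:depth}
For every $k\ge0$, there is a star-free language that is recognized by a single-head, future-masked, rightmost-hard transformer of depth $k+1$ without position embeddings, but by no transformer of depth $k$, whatever its heads and position embedding.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:depth}. Each layer costs only one level of a Boolean circuit, so the depth hierarchy theorem for circuits applies.
\end{proof}

\section{Limitations}

Theorem~\ref{thm:equiv} stops at size $n^{o(1)}$. We do not obtain an exact characterization for unrestricted embeddings.
Theorem~\ref{thm:main} is about all embeddings of a given size, so it does not determine the power of a particular large embedding, such as irrational sinusoids at unlimited precision.
The transformer in Theorem~\ref{thm:zimin} uses an embedding that depends on $n$, and it attends in both directions. We do not know whether future masking alone suffices.
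None of our results apply to softmax attention.

\appendix

\section{Proof of Theorem~\ref{thm:zimin-program} (Zimin words in \RRASP)}
\label{app:zimin}

Throughout, $n$ is large and $N$ is a sufficiently large power of $\log n$.
So one entry can hold a constant-length tuple of polylogarithmic numbers, or a string of $O(\log\log n)$ bits. An out-of-range result is replaced by $0$.
All score predicates below are positive combinations of equalities, so the program is simple.

\subsection{Teams and circuits}

A \emph{team} is a set of positions, called its members.
Each member stores the team's nonzero \emph{color} and its own \emph{number}, counted $1,2,\dots$ from the left. Other positions store color $0$.
Teams in use at the same time are disjoint, and teams of the same color do not interleave.
Circuits have unbounded fan-in AND and OR gates, and NOT gates. Their size counts both gates and wires.
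An output may be a number, represented by one gate for each possible value.

\begin{lemma}\label{lem:teams}
With a constant number of operations, all teams can simultaneously do the following.
\begin{enumerate}
\item \emph{Search.} Each member offers at most one key with a value, and asks for one key. It receives a value offered with that key in its team, or learns that there is none.
\item \emph{Evaluate a circuit} of a fixed constant depth, determined by the color and $n$, whose size is at most the number of members.
Gates and wires are assigned to distinct members, and the members assigned to input gates supply the input bits. Each member can then fetch an output of its choice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Member $i$ first inspects itself.
If its number is not $1$, it inspects the rightmost $j<i$ of its color that offers the key or has number $1$.
It also inspects the leftmost $j>i$ of its color that offers the key or has number $1$, and discards this $j$ if it has number $1$.

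(2) Proceed level by level. Each wire obtains the value of its source by a search.
It offers its target as a key if its value is $1$ and the target is OR or NOT, or if its value is $0$ and the target is AND.
Each gate searches for its own name, which determines its value.
Finally, each true output gate offers the name of its output as a key, with the number it represents as the value.
\end{proof}

We use the following fact \citep{ajtai1984,ragde1991}.
For $t\le(\log W)^2+1$, whether at least $t$ out of $W$ bits are $1$ can be decided by circuits of constant depth and size polynomial in $W$.

Hence there is an integer $c$ such that, for every $W\ge2$, there is a constant-depth circuit $C_W$ of size at most $W^c$ with the following behavior.
Its input is $z_1\cdots z_W\in\{0,1,e\}^W$. For each $u\le W$, let $y_u$ be $z_1\cdots z_u$ with the $e$'s deleted.
The circuit outputs $|y_u|$ if $|y_u|\le(\log W)^2$, and it outputs $y_u$ if $|y_u|\le\log W$. An output whose bound is exceeded reports overflow.
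The lengths come directly from threshold circuits.
For the strings, there are at most $2W$ candidates $y$, and $y_u=y$ iff $|y_u|=|y|$ and, for every $p\le|y|$, there is a $v\le u$ such that $|y_v|=p$ and $z_v$ is the $p$-th symbol of $y$.

\subsection{Checking a proposed reading}

Call the symbols $0$ and $1$ \emph{digits}.
A \emph{field} is the interval of positions from just after one $\#$, or from the start of the input, up to and including the next $\#$.
Let $m_*=\lfloor\log\log n\rfloor+1$.

\begin{lemma}\label{lem:local}
A non-empty sequence $z$ of positive integers is a Zimin word iff:
\begin{enumerate}
\item it begins and ends with $1$, and exactly one of any two adjacent entries is $1$; and
\item for every $r\ge 1$, its subsequence of entries in $\{r,r+1\}$ is either the single entry $r$ or a concatenation of zero or more copies of $(r,r+1,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
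Zimin words satisfy both conditions. Conversely, let $z^{\ge r}$ be the subsequence of entries that are at least $r$.
We claim that it is empty or has the form $r\,y_1\,r\cdots y_q\,r$, with $q\ge0$ and all $y_j>r$.
For $r=1$, this is (1). If the claim holds for $r$ with $q\ge1$, then (2) forces $q$ to be odd and $y_j=r+1$ exactly for odd $j$. This is the claim for $r+1$.
Let $R$ be the largest entry. Then $z^{\ge R}=(R)$, and for $r<R$ the claim determines $z^{\ge r}$ from $z^{\ge r+1}$. So $z=Z_R$.
\end{proof}

Suppose that some vector $\pi$ stores, at each digit, a binary string of length at most $m_*$. The program accepts iff all the following checks succeed.
\begin{itemize}
\item Ignoring $e$'s, the input belongs to $(1\{0,1\}^*\#)^+$. This is a \BRASP{} check.
\item At each digit, $\pi$ equals its value at the previous digit of the field (the empty string if there is none), followed by the current digit.
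\item The numbers that the $\#$'s read from $\pi$ at the last digits of their fields satisfy Lemma~\ref{lem:local}, and the largest of them is in $K$.
\end{itemize}
Condition (2) of the lemma says that, in the subsequence for $\{r,r+1\}$, each $r+1$ has an $r$ on both sides, and each $r$ has either no neighbor or exactly one neighbor equal to $r+1$.
Neighbors are found using a disjunction of two equalities.
In a Zimin word, the largest entry is the only $r$ with no neighbor in its $\{r,r+1\}$-subsequence, so it can identify itself and test membership in $K$ position-wise.
One unmasked attention operation detects whether any check failed.

If the first two checks succeed, then $\pi$ holds the true prefixes of the numerals.
So the program never accepts wrongly, whatever $\pi$ is.
It remains to compute these prefixes \emph{on inputs that are padded encodings of Zimin words}.

\subsection{Reading the numerals}

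Such inputs have two properties.
\begin{itemize}
\item[(F1)] Every field has at most $m_*$ digits. Indeed, an encoding of $Z_r$ has length at least $2^r$, so $r\le\log n$.
\item[(F2)] For $m\ge2$, every field with at least $m$ digits is immediately followed by at least $2^{2^{m-1}}-2$ positions that belong to fields with fewer than $m$ digits.
Indeed, every entry that is at least $\rho=2^{m-1}$ is immediately followed by $Z_{\rho-1}$, which has $2^{\rho-1}-1$ entries, each taking at least two positions.
\end{itemize}
Let $h=c+1$, and let $m_0\ge16$ be a large constant, chosen below.
In a field with at most $m_0$ digits, each digit finds its prefix by stepping to the previous digit at most $m_0$ times.
Call the other fields \emph{long}. We read them in three steps.

\paragraph{Step 1: Reduce each field to polylogarithmic length.}
This step uses the hashing idea behind the threshold circuits cited above.
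Let $Q=\lceil(\log n)^2\rceil$, and let $B=(\log n)^{O(1)}$ be a power of two that is at least the size of the circuit used in this step.
Cut the input into blocks of length $B$, indexed $1,2,\dots$, and make each block a team. This is possible from $i\bmod\Lambda$ when $B$ divides $\Lambda$.
By searching, each block learns whether it contains a $\#$, and whether it is \emph{empty}, that is, contains only $e$'s.

Consider the non-empty blocks that lie before block $b$ and after the last earlier block containing a $\#$ (if any). Let $\kappa(b)$ be their number.
They all contain digits of one field, so $\kappa(b)\le m_*$.
To compute $\kappa(b)$, dedicate one member of each block to each pair $(q,x)$ with $0\le x<q\le Q$.
The Boolean numerical vector is $1$ at this member iff the index of its block is congruent to $x$ modulo $q$.
Mark the member if its block contains a $\#$, or if its block is non-empty and this bit is $1$.

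Each member $(q,x)$ now finds the rightmost earlier marked member $(q,x)$.
It finds one in a block without $\#$ iff one of the $\kappa(b)$ blocks has index congruent to $x$ modulo $q$.
For each $q$, the number of such $x$ is at most $\kappa(b)$.
For some $q$, it equals $\kappa(b)$: the product of the pairwise differences of the indices is at most $n^{m_*^2}$, so it has at most $m_*^2\log n$ prime factors, and there are more primes than that below $Q$.
Thus $\kappa(b)$ is the maximum of $Q$ counts, each at most $m_*\le(\log Q)^2$.
A constant-depth circuit of size $Q^{O(1)}$ computes it, and each complete block evaluates this circuit.
Every block after the first, including an incomplete last block, can derive its value of $\kappa$ from the preceding block.

Now ignore the empty blocks, and number the remaining positions of each field from the left.
Let $o(i)\in[B]$ be the offset of $i$ in its block $b$, and let $j$ be the last $\#$ before $i$.
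The number of $i$ is $o(i)-o(j)$ if $j$ is in block $b$, and $(B-o(j))+B\kappa(b)+o(i)$ otherwise. The term $B-o(j)$ is omitted if $j$ does not exist.
To tell the cases apart, $i$ looks for the rightmost earlier position that holds $\#$ or ends a block.
Each field has thus become a team with $A\le(m_*+2)B$ members, and the members read $A$ from the closing $\#$.

\paragraph{Step 2: Bound the length in terms of the number of digits.}
This step is a form of approximate compaction \citep[cf.][]{ragde1993}.
Consider a long field with $m$ digits. Color its team by $A$, and let $R=\lceil A^{1/h}\rceil$.
Write each member's number minus one in base $R$, as $h$ coordinates with the most significant first.
Let $D_a$ be the set of values taken by coordinate $a$ on the digits of the field.

Since $A\ge m>m_0$ and $h=c+1$, we have $hR^c\le A$ if $m_0$ is large enough.
So the team can evaluate $h$ copies of $C_R$. Copy $a$ receives a $1$ for each element of $D_a$ and an $e$ for each other value. These inputs are obtained by $h$ searches.
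We give each digit an \emph{address} as follows.
\begin{itemize}
\item Suppose that $|D_a|\le(\log R)^2$ for all $a$. Each digit fetches the ranks, counted from $0$, of its coordinates in $D_1,\dots,D_h$, and reads them as a number in base $\rho=\max_a|D_a|$. Its address is this number plus one. Put $A'=\rho^h\le m^h$.
\item Otherwise, $m>(\log R)^2\ge(\log A)^2/h^2$, so $A<2^{h\sqrt m}$. The address of a digit is its member number. Put $A'=A$.
\end{itemize}
In both cases, the addresses increase strictly along the digits and lie in $[A']$. As $m\le2^{\sqrt m}$ for $m\ge16$, we have $m\le A'\le2^{h\sqrt m}$.
Define the \emph{class} of the field to be $t=\lceil\log A'\rceil$. Then
\begin{equation}\label{eq:class}
\log m\le t<h\sqrt m+1 .
\end{equation}
All positions of the field, including the ignored ones, read $t$ from the closing $\#$.

\paragraph{Step 3: Borrow positions.}
Both bounds $m_*^h$ and $(m_*+2)B$ on $A'$ are polylogarithmic in $n$.
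So we can fix a power of two $W_*=(\log n)^{O(1)}$ that is at least $2^{m_*}$ and at least $2^t$ for every possible class $t$.
For $1\le t\le\log W_*$, let
\[ W_t=\min\bigl(2^{2^t},W_*\bigr),\qquad I_t=2^{t+1}W_t^{\,c}. \]
A field of class $t$ has $A'\le W_t$ and $m\le\log W_t$, so $C_{W_t}$ can read it.

Cut the input into intervals of length $I_t$.
In each interval, the $W_t^{\,c}$ positions $i\equiv2^t\pmod{2^{t+1}}$ form a \emph{helper} team of color $t$.
Different colors use disjoint positions.
With $\Lambda=\max(B,2W_*^{\,c+1})$, colors and numbers are functions of $i\bmod\Lambda$.

Call a helper team of color $t$ \emph{active} if no position from its first member to its last belongs to a field of class $t$.
To test this, each member inspects itself and, unless it has number $1$, the rightmost earlier position that is a helper of color $t$ or belongs to a field of class $t$. A search spreads the result.

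Let $F$ be a field of class $t$, and let $G$ be the first helper team of color $t$ that starts after $F$ ends.
By \eqref{eq:class}, every field of class $t$ has at least $m_t=\lceil((t-1)/h)^2\rceil$ digits.
By (F2), $F$ is followed by $2^{2^{m_t-1}}-2$ positions outside all fields of class $t$.
Since $m_t$ grows quadratically and $I_t\le2^{t+1+c2^t}$, this is at least $2I_t$ for all $t$ beyond some constant $t_0$.
Choose $m_0\ge2^{t_0}$, so that \eqref{eq:class} gives $t>t_0$.
Then $G$ is complete and active, and $F$ is the nearest field of class $t$ to the left of each of its members.

Each helper team of color $t$ evaluates $C_{W_t}$.
A member that needs the input $z_u$ finds the rightmost earlier position in a field of class $t$ that is a digit with address $u$ or is the first member of that field's team from Step~1.
It uses that digit if it has address $u$, and $e$ otherwise. Member number $u$ then fetches the output $y_u$.
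In $G$, this output is the prefix of the numeral of $F$ through address $u$.

Finally, the digit of $F$ with address $u$ copies $\pi$ from the leftmost later position that has number $u$ in an active team of color $t$.
A team of color $t$ that starts no later than the end of $F$, and has a member to the right of this digit, spans a position of $F$ and is inactive.
So the position found belongs to $G$, and $\pi$ is correct. \qed

\section{Proofs for Section 4 (Transformers with Growing Position Embeddings)}

\subsection{Proof of Theorem~\ref{thm:equiv} (\RRASP{} to transformers)}
\label{app:compile}

Let the program have $a$ vectors, and let $b=2a+1$.
The \emph{row} indexed by $v\in\{0,\dots,N\}^b$ lists the number $1$, the tuple $v$, the number $\|v\|^2$, and the values at $v$ of finitely many functions specified below. Functions with fewer arguments ignore the remaining ones.
The embedding of position $i$ consists of the numerical vectors at $i$ and one row.
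Rows are assigned cyclically. As $(N+1)^b\le n$ for large $n$, every row occurs.
The embedding has size at most $(N+1)^{a+b}=s^{O(1)}$.

The word embedding supplies the input symbol and a constant coordinate $1$.
The feed-forward networks are zero, and every head writes to fresh coordinates.

A position holding $u\in\{0,\dots,N\}^b$ can \emph{look up} row $u$ with an unmasked head. It gives a position holding row $v$ the bilinear score
\[ 2\,u\cdot v-\|v\|^2+1=\|u\|^2+1-\|u-v\|^2, \]
where the term $1$ is the first entry of the row. This is maximized exactly at $v=u$, and the head copies the row.
The maximum is positive, so lookups still work if some positions hold the zero vector in place of a row.

A position-wise operation is one lookup.
For an attention operation, each position first looks up all products $f_tf_{t'}$ and $g_tg_{t'}$ at its own tuple $X$. The score
\[ \textstyle-\bigl(\sum_t f_t(X(i))\,g_t(X(j))\bigr)^2 \]
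is bilinear in these products.
A head with this score, and with the operation's mask and direction, selects the required $j$ whenever it exists.
It copies $X(j)$ and the constant $1$. The copy of the constant is $0$ iff all positions are masked.
The result of the operation is a function of $X(i)$ and the copied values, so one more lookup computes it.
The output layer subtracts $\frac12$ from the last vector.

For lengths below any sufficiently large $n_0$, use the zero embedding.
Append layers, in separate coordinates, that output $1$ or $-1$ according to membership on strings shorter than $n_0$, and $0$ on all other strings.
This needs no position embedding, since finite languages are star-free.
Give this output a weight large enough to decide the finitely many short inputs. \qed

\subsection{Proof of Theorem~\ref{thm:equiv} (transformers to \RRASP)}
\label{app:decompile}

By \eqref{eq:count}, $\nu=\nu(n)\le s(n)^{O(1)}$.
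We may assume $\nu^3\le n$, since \BRASP{} operations can handle finitely many lengths.
Code the activations of each layer by elements of $[\nu]$, and identify them with their codes.
The codes in layer $0$ are computed from the input and a numerical vector.
Given the codes $Y(i)$ of one layer, the next layer is a position-wise function of $Y(i)$ and the codes selected by the heads. So it suffices to simulate one head.

Suppose that the head is future-masked.
Call $j$ \emph{new} if $Y(j)$ does not occur before $j$. For $i>1$, let $E(i)$ be the code at the rightmost new position before $i$.
The codes occurring before $i$ are exactly those whose first occurrence is no later than that of $E(i)$.

Using a numerical vector, assign a separate position to every triple $(u,v,y)\in[\nu]^3$, so that for fixed $(u,v)$ the triples appear in nondecreasing order of $f_S(u,y)$.
The position assigned to $(u,v,y)$ finds the leftmost $j$, with no masking, such that $Y(j)\in\{v,y\}$. It marks itself if $Y(j)=y$.
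Position $i$ then finds the rightmost marked triple with $(u,v)=(Y(i),E(i))$, and stores its last component $y(i)$.
The best score available to $i$ is $f_S(Y(i),y(i))$. So the head selects the leftmost or rightmost $j<i$ satisfying
\[ f_S(Y(i),Y(j))-f_S(Y(i),y(i))=0 . \]
Since $f_S$ is bilinear, this is a score predicate with $d+1$ terms.
Past masking is symmetric. With no masking, take $E(i)$ from the rightmost new position in the whole string. \qed

\subsection{Proof of Theorem~\ref{thm:collapse} (removing small position embeddings)}
\label{app:collapse}

Let $L\subseteq\Sigma^+$ have the neutral letter $e\in\Sigma$.

\subsubsection{Summaries and placements}

The \emph{summary} $\sm(x)$ of a finite sequence $x$ is a pair of lists of its distinct terms, one in order of first occurrence and one in order of last occurrence.
The following facts are immediate from the definitions.
\begin{itemize}
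\item[(S1)] The summary of a concatenation is determined by the summaries of its parts.
\item[(S2)] If each term of $x$ is replaced by a sequence whose summary depends only on that term, then the summary of the result is determined by $\sm(x)$.
\item[(S3)] The activation at position $i$ in layer $\ell+1$ is determined by the activation at $i$ in layer $\ell$, and the summaries of layer $\ell$ to the left and to the right of $i$.
\end{itemize}

Fix $n$, and write $\nu=\nu(n)$.
A \emph{placement} of a string $w$ in $P\subseteq[n]$ is a choice of \emph{slots} $q_1<\dots<q_{|w|}$ in $P$.
It defines the input of length $n$ with $w_r$ at position $q_r$ and $e$ elsewhere. This input is in $L$ iff $w$ is.
Put $q_0=1$ and $q_{|w|+1}=n+1$. The \emph{pieces} of the placement are the intervals $[q_r,q_{r+1})$ for $0\le r\le|w|$.

Call $P$ \emph{$(\ell,m)$-homogeneous} if, for every $w$ with $|w|\le m$, every $r$, and every layer $\ell'<\ell$, the summary of layer $\ell'$ on piece $r$ is the same for all placements of $w$ in $P$.
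Every set is $(0,m)$-homogeneous, and homogeneity passes to subsets.

\begin{lemma}\label{lem:locality}
Let $P$ be $(\ell,m)$-homogeneous and $|w|\le m$. For placements of $w$ in $P$, the activations of layer $\ell$ on piece $r$ depend only on $w$, $r$ and the endpoints of that piece.
\end{lemma}

\begin{proof}
This holds for layer $0$. By (S1) and (S3), layer $\ell'+1$ on the piece is determined by layer $\ell'$ on the piece and the summaries of layer $\ell'$ on the other pieces. For $\ell'<\ell$, these summaries do not depend on the placement.
\end{proof}

\subsubsection{Finding a homogeneous set}

Lemma~\ref{lem:locality} makes the next summary a coloring of pairs of slots.
Ramsey's theorem for pairs would require $n$ to be doubly exponential in $\nu$.
We save an exponential by using the neutral letter to cut pieces into independent parts.
The recursion on windows below is a familiar device in Ramsey arguments for monoids \citep[cf.][]{jecker2021}.

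\begin{lemma}\label{lem:step}
Let $J$ be the number of pairs $(w,r)$ with $1\le|w|\le m$ and $0\le r\le|w|$. Let $\mu\ge1$ and $g=3\mu(\nu+1)^{6J\nu}$.
Every $(\ell,m+2)$-homogeneous set with more than $g^{J\nu+1}$ elements has an $(\ell+1,m)$-homogeneous subset with $\mu$ elements.
\end{lemma}

\begin{proof}
Let the set be $P=\{p_1<p_2<\cdots\}$, and call $[p_j,p_{j+1})$ \emph{cell} $j$. All activations in this proof are in layer $\ell$.

Fix $w$ and $1\le r<|w|$, and consider a placement with $q_r=p_a$ and $q_{r+1}=p_b$, where $b\ge a+3$.
Piece $r$ consists of cells $a,\dots,b-1$.
Insert $e$ after $w_r$ and place it at $p_{a+1}$. The input does not change, but cell $a$ becomes a whole piece.
By Lemma~\ref{lem:locality}, the activations on cell $a$ form a sequence $\Head_{w,r}(a)$ that depends only on $w$, $r$ and $a$.
In the same way, placing $e$ at $p_{b-1}$ shows that the activations on cell $b-1$ form a sequence $\Tail_{w,r}(b)$.
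For $a<j<b-1$, placing $ee$ at $p_j$ and $p_{j+1}$ shows that those on cell $j$ form a sequence $\Mid_{w,r}(j)$.
Any of these sequences that arises from no placement is defined to be empty.
The activations on piece $r$ are then
\begin{equation}\label{eq:piece}
\Head_{w,r}(a)\;\;\Mid_{w,r}(a+1)\cdots\Mid_{w,r}(b-2)\;\;\Tail_{w,r}(b).
\end{equation}

The \emph{content} of an interval of cells is the set of triples $(w,r,x)$ such that $x$ occurs in $\Mid_{w,r}(j)$ for some $j$ in the interval. It has at most $J\nu$ elements.
Start with an interval of $g^{J\nu+1}$ cells and split it into $g$ equal windows. If some window has smaller content than the interval, pass to that window and repeat.
This can happen at most $J\nu$ times. So we reach an interval split into $g$ non-empty windows, each with the same content as the whole interval.

Take the first cell indices of windows $1,4,7,\dots$ as \emph{candidates}. There are $g/3$ of them.
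For candidates $a<b$, we have $b\ge a+3$, and the cells $a+1,\dots,b-2$ include a whole window.
So the set of vectors in the middle part of \eqref{eq:piece} does not depend on $a$ and $b$.
Consequently, its first-occurrence list depends only on $a$, and its last-occurrence list depends only on $b$.

Color each candidate $a$ with the following data.
For each $(w,r)$ with $1\le r<|w|$, record the summaries of $\Head_{w,r}(a)$ and $\Tail_{w,r}(a)$, the first-occurrence list of the middle part when $q_r=p_a$, and its last-occurrence list when $q_{r+1}=p_a$.
For each $w$, also record the summary of piece $0$ when $q_1=p_a$, and that of piece $|w|$ when $q_{|w|}=p_a$. These are well defined by Lemma~\ref{lem:locality}.
Use empty lists for undefined data.
A color consists of at most $6J$ lists, each with at most $(\nu+1)^\nu$ possibilities. So $\mu$ candidates share a color.
By \eqref{eq:piece} and (S1), the corresponding points $p_a$ form an $(\ell+1,m)$-homogeneous set.
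\end{proof}

Fix $m$, and apply Lemma~\ref{lem:step} $k$ times, starting from the $(0,m+2k)$-homogeneous set $[n]$.
Working backward from a final size of $2m$, each application changes the logarithm $\lambda$ of the required size to $O(\nu\lambda+\nu^2\log(\nu+1))$.
So $[n]$ has a $(k,m)$-homogeneous subset of size $2m$ whenever
\[ \log n\ge C\,\nu^{k+1}\log(\nu+1), \]
where $C$ depends only on $k$, $m$ and $|\Sigma|$.
This holds for every large enough $n$ with $\nu(n)^{k+2}\le\log n$.
By hypothesis, then, for every $m$ we can choose an $n$ and such a set $P=\{p_1<\dots<p_{2m}\}$.

\subsubsection{Types}

For $0\le r\le|w|+1$, let $\tau_0(w,r)$ be the symbol at index $r$ of ${\vdash}\,w\,{\dashv}$, where $\vdash$ and $\dashv$ are new symbols. Define
\[ \tau_{\ell+1}(w,r)=\Bigl(\tau_\ell(w,r),\ \sm\bigl(\tau_\ell(w,j)\bigr)_{j<r},\ \sm\bigl(\tau_\ell(w,j)\bigr)_{j>r}\Bigr). \]
For each $\ell$ there are finitely many such \emph{types}, and they do not depend on $n$ or $m$.

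For $|w|<m$, the placements of the string $we$ in $P$ have pieces $0,\dots,|w|+1$.
If $\tau_0(w,r)=\tau_0(w',r')$, there are placements of $we$ and $w'e$ that are \emph{aligned}, meaning that piece $r$ of the first and piece $r'$ of the second are the same interval.
For $\vdash$, use $p_1$ as the first slot. For $\dashv$, use $p_{2m}$ as the last slot. Otherwise, use the interval $[p_m,p_{m+1})$.

\begin{lemma}\label{lem:types}
Let $\ell\le k$ and $|w|,|w'|<m$. If $\tau_\ell(w,r)=\tau_\ell(w',r')$, then any aligned placements have the same activations in layer $\ell$ on the common piece.
\end{lemma}

\begin{proof}
For $\ell=0$, the piece carries the same symbols and position embeddings in both inputs.
Assume the lemma for some $\ell<k$.
Aligned placements exist and $P$ is homogeneous, so in any placement, the summary of layer $\ell$ on a piece is a function of its type $\tau_\ell$.
Now suppose that $\tau_{\ell+1}(w,r)=\tau_{\ell+1}(w',r')$.
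The first components agree, so layer $\ell$ agrees on the common piece.
The other components agree, so by (S2), layer $\ell$ has the same summary to the left of the piece in both inputs, and likewise to the right.
By (S1) and (S3), layer $\ell+1$ agrees on the piece.
\end{proof}

The last piece contains position $n$, and $m$ was arbitrary. So Lemma~\ref{lem:types} shows that membership of $w$ in $L$ is a function of $\tau_k(w,|w|+1)$.

Finally, we build a transformer without position embeddings whose layer $\ell$ holds, at each $r\in[|w|]$, one-hot codes of $\tau_\ell(w,0)$, $\tau_\ell(w,r)$ and $\tau_\ell(w,|w|+1)$.
For layer $0$, this is a word embedding.
In layer $\ell+1$, use one head for each set $\{\alpha,\beta\}$ of one or two types, each strict mask, and each tie-breaking direction.
The head gives position $j$ the score $1$ if $\tau_\ell(w,j)\in\{\alpha,\beta\}$ and $0$ otherwise, and it copies the code of $\tau_\ell(w,j)$ to fresh coordinates.
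These heads determine the summaries of the types at positions $1,\dots,r-1$ and at positions $r+1,\dots,|w|$.
By (S1), the three new codes are Boolean functions of the available bits, so a two-layer ReLU network computes them.
The output layer reads membership from the code of $\tau_k(w,|w|+1)$.
This transformer has depth $k$ and recognizes $L$, which is therefore star-free \citep{yang2024}. \qed

\subsection{Proof of Theorem~\ref{thm:zimin} (a small embedding for Zimin words)}
\label{app:spread}

Apply Appendix~\ref{app:compile} to the program of Theorem~\ref{thm:zimin-program}.
The program is simple, so all row entries are integers of absolute value $(\log n)^{O(1)}$, and the number of rows is also $(\log n)^{O(1)}$.
We change the way in which the rows and $i\bmod\Lambda$ are supplied.

Let $\beta=\lfloor(\log n)^{\varepsilon/2}\rfloor$. There is a constant $c'$ such that, for large $n$, all row entries and $\Lambda$ have absolute value less than $\beta^{c'}$.
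Each such integer is a sum of $c'$ \emph{terms} $\pm x\beta^j$, with $0\le x<\beta$ and $0\le j<c'$.
Cut the positions into groups of constant length $C$, enough to store a row and one more integer at one term per position.
The first group stores zeros. Group $g\ge2$ stores a row, assigned cyclically, and the integer $gC\bmod\Lambda$.
Let $\delta(i)=i$ for $i\le2C$, and let $\delta(i)\in[C]$ be the offset of $i$ in its group otherwise.

The embedding of $i$ consists of its term, $\delta(i)$, a flag for $C\mid i$, and the Boolean numerical vector.
It takes $O(\beta)$ values, which is at most $(\log n)^\varepsilon$ for large $n$.

Using $C-1$ layers that attend to the preceding position, each position collects the terms at the previous $C-1$ positions.
Then each position attends to the rightmost earlier flagged position, and a linear value function adds up the terms of that group.
Positions in the first two groups receive the zero vector. Every other position receives the row and the integer stored by the preceding group.
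For large $n$, every row is now held by some position, so lookups work.
The received integer plus $\delta(i)$ is at most $\Lambda+2C$ and is congruent to $i$ modulo $\Lambda$.
Taking $N\ge\Lambda+2C$, one lookup yields $i\bmod\Lambda$.
The rest of the construction, including the treatment of lengths below $n_0$, is unchanged. \qed

\section{Proof of Theorem~\ref{thm:depth} (Depth Hierarchy)}
\label{app:depth}

We use the depth hierarchy theorem for circuits \citep{sipser1983,hastad1986}.
For every $D\ge1$, some family of polynomial-size formulas with $D+1$ alternating levels of AND and OR has no polynomial-size circuits of depth $D$. Here negations are applied only to inputs.

\subsection{The language}

Over the alphabet $\{0,1,g_1,\dots,g_{k+1}\}$, let $Q_\sigma$ test for the symbol $\sigma$, and define
\[ \phi_0=Q_1,\qquad \phi_\ell=Q_{g_\ell}\land\lnot\bigl(\lnot Q_{g_\ell}\mathbin{\mathbf{since}}\phi_{\ell-1}\bigr). \]
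That is, $\phi_\ell$ holds at an occurrence of $g_\ell$ iff $\phi_{\ell-1}$ has not held since the previous $g_\ell$ (or since the start, if there is none).
Let $L_{k+1}$ be the star-free language of strings that satisfy $\phi_{k+1}$ at the last position.

One head computes $\phi_\ell$ from $\phi_{\ell-1}$.
It attends to the rightmost $j<i$ maximizing $Q_{g_\ell}(j)+\phi_{\ell-1}(j)$, which is always $0$ or $1$, and copies $x=\phi_{\ell-1}(j)$.
The feed-forward network computes $\mathrm{ReLU}(Q_{g_\ell}(i)-x)$.
So $k+1$ such layers recognize $L_{k+1}$.

Write a tree of NOR gates with $k+1$ levels in postfix order, with bits for the leaves and $g_\ell$ for the gates at height $\ell$.
The resulting string is in $L_{k+1}$ iff the tree evaluates to $1$.
By De Morgan's laws, every formula with $k+1$ alternating levels is such a tree, up to negating inputs and output.

\subsection{One circuit level per layer}

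We refine the normal form of \citet{hao2022}. Fix a transformer of depth $k$ and a length $n$.
The \emph{configuration} of position $i$ in layer $0$ is $(i,w_i)$.
In layer $\ell+1$, it is the tuple $(\gamma_0,\gamma_1,\dots,\gamma_H)$, where $\gamma_0$ is its configuration in layer $\ell$, and $\gamma_h$ is the configuration in layer $\ell$ of the position selected by head $h$ (a placeholder if all positions are masked).
A configuration determines its position and its activation. Only polynomially many configurations arise on inputs of length $n$.

Let $\gamma=(\gamma_0,\dots,\gamma_H)$ be one of them. Say that a configuration $\gamma'$ of the previous layer \emph{conflicts} with $\gamma$ if either of the following holds:
\begin{itemize}
\item $\gamma'$ has the same position as some $\gamma_h$, where $h\ge0$, but $\gamma'\ne\gamma_h$;
\item for some head $h$ with query $\gamma_0$, the position of $\gamma'$ is unmasked, and $\gamma'$ beats $\gamma_h$ by score or by tie-breaking.
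\end{itemize}
Each position has exactly one configuration in each layer. So $\gamma$ occurs iff no conflicting configuration occurs, which is a single NOR gate.
If every input symbol is either fixed or given by a Boolean literal, then occurrences in layer $0$ are literals or constants.
Pushing negations down, the occurrence of a configuration in layer $k$ has a polynomial-size circuit of depth $k$.
Acceptance is the OR of the accepting configurations at position $n$. It is also the AND of the negations of the rejecting ones.
So it has polynomial-size circuits of depth $k+1$ with either type of top gate.

Suppose that the transformer recognizes $L_{k+1}$.
Then every polynomial-size formula with $k+1$ alternating levels has polynomial-size circuits of depth $k+1$ with either type of top gate.
Given a formula with $k+2$ levels, replace each subformula below the root by such a circuit whose top gate matches the root, and merge these gates into the root.
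The result has polynomial size and depth $k+1$, contradicting the depth hierarchy theorem for circuits. \qed

\end{document}
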